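\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\tF}{\widetilde F}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}\bf\large
TWISTED CYCLIC THEORY OF A KMS STATE AND THE COHOMOLOGY OF THE FLOW OF WEIGHTS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
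\vspace*{0.2in}

\centerline{\bf Abstract}
We compute the twisted cyclic cohomology of a faithful normal state on a von Neumann algebra, the twist being the modular automorphism. In degrees zero and one it is the cohomology of the flow of weights, and for injective algebras these two groups give the answer in every degree. The cocycle of Carey, Phillips and Rennie generates the first group for every such state on a factor of type III$_\lambda$, $0<\lambda\leq1$, and for no other factor is this group one dimensional. The accompanying index theorem assigns to each twisted cycle an invariant measure on the flow of weights. Together with a theorem of Haagerup and Musat, it shows that a factor satisfies the twisted orientability axiom for some state if and only if it contains a Cuntz algebra with its gauge dynamics.

\tableofcontents

\section{Introduction}

In this paper we identify the cohomology theory that lies behind the index theory of KMS states. Carey, Phillips and Rennie \cite{CPR} began this index theory with the gauge invariant KMS state $\varphi$ on the Cuntz algebra $O_n$. Their spectral flow is computed by the functional
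\begin{equation}\label{cpr}
\psi_1(a_0,a_1)=\varphi(a_0[\D,a_1]),
\end{equation}
where $\D$ generates the modular group. This is a cyclic cocycle twisted by the modular automorphism. They asked what the resulting invariant is and what its cohomological setting should be. They also found a twisted orientation cycle, and proposed the Cuntz algebras as a prototype for one dimensional manifolds of type III.

For circle actions the spectral flow was explained in \cite{CNNR} by equivariant $KK$-theory, and further examples and pairings appear in \cite{CPPR,CRT,K}. These papers construct particular twisted cocycles. They do not determine which cocycles exist. We do this for an arbitrary faithful normal state on a von Neumann algebra $\cm$ with separable predual. There is no periodicity hypothesis, and the centraliser of the state may be trivial. Our cochains are normal multilinear forms on the algebra $\A$ of elements with compact modular spectrum.

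{\bf The main result is that the twisted cyclic cohomology of $\A$ is the cohomology of the Connes--Takesaki flow of weights of $\cm$.} More precisely, let $\p$ be the generator of this flow, acting on a natural space $\W$ of integrable functions, with domain $\W_1$. Theorem \ref{main} gives an exact sequence
$$0\to HC^0_\s(\A)\to\W_1\stackrel{\p}{\longrightarrow}\W\to HC^1_\s(\A)\to0,$$
in which the constant function $1$ is sent to the class of (\ref{cpr}). When $\cm$ is injective, as it is in all the examples cited above, twisted Hochschild cohomology vanishes above degree one. The twisted cyclic groups are then the kernel of $\p$ in every even degree and its cokernel in every odd degree. For non-injective algebras we compute degrees zero and one only.

Twisted cyclic theory therefore sees the type of a factor. The group $HC^1_\s(\A)$ is one dimensional exactly in type III$_\lambda$, $0<\lambda\leq1$, and then (\ref{cpr}) is the only cocycle up to scalars and coboundaries (Corollary \ref{types}). In general the class of (\ref{cpr}) is the obstruction to $\varphi$ having a finite entropy (Proposition \ref{entropy}).

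{\bf We also show that the index of a twisted cycle is an invariant measure on the flow of weights} (Theorem \ref{index}). For $O_n$ this flow is a circle of length $\log n$, and the spectral flow of \cite{CPR} is a real winding number around it. The proposal about manifolds takes a precise form in Theorem \ref{manifold}: a factor has an orientable state if and only if its flow of weights preserves a probability measure, and this happens if and only if it contains $O_n$ with its gauge dynamics.

Several earlier ideas enter. Twisted cyclic cohomology was developed in \cite{KMT}. Arveson \cite{Ar2} had already defined it for the algebra $\A$, under the name modular cohomology, and noted its triviality for matrix algebras. Our passage to the crossed product is modelled on the Thom isomorphism of \cite{ENN}. That theorem concerns smooth crossed products, and the main work here is an estimate which carries cochains to the von Neumann crossed product, where Haagerup's vanishing theorems \cite{H1} apply. That a cyclic pairing can produce an invariant measure on the flow of weights was discovered by Connes \cite{C} for the Godbillon--Vey class; see also \cite{Y}. The embedding needed for one implication of Theorem \ref{manifold} is due to Haagerup and Musat \cite{HM}.

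Section 2 fixes notation and collects the results we quote. The cocycles are constructed in Section 3. Section 4 contains the analysis, and the main theorems are in Section 5. Entropy and manifold structures are treated in Section 6.

\section{Some background}

\subsection{The Tomita algebra and the core}

Our reference for modular theory is \cite{Ta}. Throughout, $\cm$ is a von Neumann algebra with separable predual and $\varphi$ is a faithful normal state with modular group $\s_t$. An element $a$ is {\bf entire} if $t\mapsto\s_t(a)$ extends to an entire function. For such $a$ we put
$$\s(a)=\s_i(a),\qquad \delta(a)=i\,\tfrac{d}{dt}\s_t(a)|_{t=0}.$$
The KMS condition reads $\varphi(a_0a_1)=\varphi(\s(a_1)a_0)$.

Let $\cm_r$ be the set of entire $a$ with $\|\s_z(a)\|=O(e^{r|{\rm Im}\,z|})$. This is the spectral subspace of the modular group for $[-r,r]$, and it is $\s$-weakly closed. The union $\A=\bigcup_r\cm_r$ is a $\s$-weakly dense unital $*$-algebra. On $\cm_r$ each $\s_z$ agrees with $\int\kappa(t)\s_t\,dt$ for a Schwartz function $\kappa$ whose Fourier transform has compact support. In particular it is normal and completely bounded there.

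The {\bf core} $\cn=\cm\rtimes_\s\R$ is generated by $\cm$ and unitaries $\lambda_t=e^{-it\D}$ implementing $\s_t$, so that $[\D,a]=\delta(a)$. The operator $\D$ has Lebesgue spectrum, and we write $h=e^{-\D}$. The dual action $\theta$ has fixed point algebra $\cm$ and satisfies $\theta_s(\D)=\D+s$. Let $T=\int\theta_s\,ds$ be the operator valued weight from $\cn$ to $\cm$. There is a faithful normal semifinite trace $\tau$ on $\cn$ with
$$\tau(h\,\cdot)=\varphi\circ T,\qquad\tau\circ\theta_s=e^{-s}\tau.$$
For $g\geq0$ we have $T(g(\D))=\int g(x)dx$ and $\tau(g(\D))=\int g(x)e^xdx$. The restriction of $\theta$ to the centre $\cz=L^\infty(X)$ of $\cn$ is the {\bf flow of weights} \cite{CT}.

\noindent{\bf Notation}. We put $e_R=1_{[-R,R]}(\D)$, $\cn_R=e_R\cn e_R$ and $\B=\bigcup_R\cn_R$. We also put $P=1_{[0,\infty)}(\D)$ and $Q=1-P$.

Each $\cn_R$ is a finite von Neumann algebra, and $\B$ is stable under $\theta$ and under multiplication by $h^{\pm1}$. By the theory of spectral subspaces \cite{Ar1}, for $a\in\cm_r$ and any interval $I$,
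\begin{equation}\label{prop}
a\,1_I(\D)=1_{I+[-r,r]}(\D)\,a\,1_I(\D).
\end{equation}

\begin{lemma}\label{basic}
The algebra $\B$ is an $\A$-bimodule, and $ahy=h\s(a)y$ for $a\in\A$, $y\in\B$. The weight $T$ restricts to a normal completely positive map $\cn_R\to\cm_{2R}$ of norm $2R$. On $\B$ it is a $\theta$-invariant $\A$-bimodule map with $T(\lambda_ty\lambda_t^*)=\s_t(Ty)$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{prop}). For the second, continue $a\lambda_ty=\lambda_t\s_{-t}(a)y$ analytically to $t=-i$. Since $T(e_R)=2R$, the statements about $T$ are standard, apart from the range. For $y\in\cn_R$ the function $T(e^{-iz\D}ye^{iz\D})$ is an entire extension of $\s_t(Ty)$ bounded by $2R\|y\|e^{2R|{\rm Im}\,z|}$, so $Ty\in\cm_{2R}$.
\end{proof}

\subsection{Multilinear forms on operator algebras}

An $(n+1)$-linear form $f$ extends to $k\times k$ matrices by
$$f_k(A^0,\dots,A^n)=\frac1k\sum_{i_0,\dots,i_n} f(A^0_{i_0i_1},A^1_{i_1i_2},\dots,A^n_{i_ni_0}).$$
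This is the normalised version of the extension used in index pairings. Following Blecher \cite{Bl}, $f$ is tracially completely bounded if $\|f\|_{tr}:=\sup_k\|f_k\|<\infty$.

\begin{defn}
A multilinear form on a $\s$-weakly closed subspace of a von Neumann algebra is {\bf admissible} if it is separately $\s$-weakly continuous and $\|f\|_{tr}<\infty$.
\end{defn}

We quote four results.

\begin{thm}\label{quote}
\begin{enumerate}
\item {\rm\cite{H2}} For a bounded bilinear form $V$ on a $C^*$-algebra there are states $\omega_1,\dots,\omega_4$ with
$$|V(x,y)|^2\leq\|V\|^2\,(\omega_1(x^*x)+\omega_2(xx^*))\,(\omega_3(y^*y)+\omega_4(yy^*)).$$
\item {\rm\cite{H1}} Every bounded derivation from a $C^*$-algebra into its dual is inner.
\item {\rm\cite{H1}} On the semigroup of isometries of an injective von Neumann algebra there is a mean $m$ with $\int V(xv^*,v)\,dm(v)=\int V(v^*,vx)\,dm(v)$ for all $x$ and all separately normal bounded bilinear forms $V$.
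\item {\rm\cite{JKR}} A bounded, separately $\s$-weakly continuous multilinear form on a $C^*$-algebra of operators extends uniquely, with the same norm, to a separately normal form on the weak closure.
\end{enumerate}
\end{thm}

The extension in (4) also preserves $\|\cdot\|_{tr}$, as one sees by applying (4) to each $f_k$.

If $G$ is a bounded multilinear form on a von Neumann algebra $\mathcal R$, then (4) extends it to a form $\overline G$ on $\mathcal R^{**}$. Let $p\in\mathcal R^{**}$ be the central projection with $p\mathcal R^*=\mathcal R_*$. The {\bf normal part} of $G$ is the separately normal form $\overline G(py_0,\dots,py_n)$. By uniqueness in (4), taking normal parts fixes separately normal forms and commutes with the Hochschild coboundary. It does not increase $\|\cdot\|_{tr}$.

\subsection{Twisted cyclic cohomology}

\begin{defn}
Let $C^n$ be the space of $(n+1)$-linear forms $f$ on $\A$ which are admissible on every $\cm_r$ and satisfy $f(\s(a_0),\dots,\s(a_n))=f(a_0,\dots,a_n)$. The twisted coboundary is
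\begin{align*}
(bf)(a_0,\dots,a_{n+1})=&\sum_{j=0}^n(-1)^jf(a_0,\dots,a_ja_{j+1},\dots,a_{n+1})\\
&+(-1)^{n+1}f(\s(a_{n+1})a_0,a_1,\dots,a_n).
\end{align*}
We call $f$ {\bf cyclic} if $f(a_0,\dots,a_n)=(-1)^nf(\s(a_n),a_0,\dots,a_{n-1})$. The cohomology of $(C,b)$ is $HH^*_\s(\A)$, and that of the cyclic subcomplex is $HC^*_\s(\A)$.
\end{defn}

Algebraically these are the definitions of \cite{KMT}. The faces, degeneracies and twisted cyclic permutation preserve admissibility, so the $C^n$ form a cocyclic module. We therefore have Connes' exact sequence \cite{L}
\begin{equation}\label{sbi}
\cdots\to HC^{n-2}_\s\stackrel{S}{\to}HC^n_\s\to HH^n_\s\to HC^{n-1}_\s\stackrel{S}{\to}HC^{n+1}_\s\to\cdots.
\end{equation}

\begin{lemma}\label{auto}
Let $f$ be an $(n+1)$-linear form on $\A$ which is bounded on each $\cm_r$. Then $f$ is $\s$-invariant if and only if it is $\s_t$-invariant for all real $t$. If $n\leq1$ then $\|f\|_{tr}<\infty$ on each $\cm_r$.
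\end{lemma}

\begin{proof}
The function $z\mapsto f(\s_z(a_0),\dots,\s_z(a_n))$ is entire and bounded on horizontal strips. It is constant if it has period $i$, and also if it is constant on $\R$.

The last claim is clear for $n=0$. For $n=1$, compose $f$ in both variables with a map $\int\kappa(t)\s_t\,dt$ from $\cm$ to $\cm_{r+1}$ which is the identity on $\cm_r$. This gives a bounded form $V$ on $\cm$. Theorem \ref{quote}(1) and the Cauchy--Schwarz inequality give $\|V_k\|\leq2\|V\|$.
\end{proof}

Thus in degrees zero and one, only boundedness and normality are being assumed.

\section{Twisted cocycles from the flow of weights}

\begin{defn}
Let $\W$ be the Fr\'echet space of measurable functions $w$ on $X$ such that $\|w\|_R:=\tau(|w|e_R)<\infty$ for all $R$.
\end{defn}

The algebra $\cz$ is dense in $\W$, and $\|\theta_sw\|_R\leq e^{|s|}\|w\|_{R+|s|}$. Hence $\theta$ is a strongly continuous group on $\W$. Let $\p$ be its generator, with domain $\W_1$. So $\p w=w'$ means that $\theta_sw-w=\int_0^s\theta_tw'\,dt$ for all $s$. The {\bf cohomology of the flow of weights} is
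$$H^0(\theta)=\ker\p,\qquad H^1(\theta)=\W/\p\W_1.$$

Each $w\in\W$ defines a trace $\tau_w=\tau(w\,\cdot)$ on $\B$. For $a\in\cm_r$, (\ref{prop}) shows that $PaQ$ and $QaP$ lie in $\cn_r$. So does their difference $[P,a]$, and we may define
\begin{equation}\label{psi}
\psi_w(a_0,a_1)=\tau(w\,h\,a_0[P,a_1]),\qquad a_0,a_1\in\A.
\end{equation}

\begin{lemma}\label{cocycle}
For $w\in\W$, the form $\psi_w$ is a cyclic cocycle in $C^1$. For $w=1$ it is the cocycle $\varphi(a_0\delta(a_1))$ of {\rm(\ref{cpr})}. For $s>0$ we have
\begin{equation}\label{transgress}
\psi_{\theta_sw}-\psi_w=bf_{w,s},\qquad\mbox{where }\ f_{w,s}(a)=\tau(w\,h\,1_{[0,s)}(\D)\,a).
\end{equation}
\end{lemma}

\begin{proof}
On each $\cm_r$ the form $\psi_w$ is bounded, separately normal and $\s_t$-invariant. So it lies in $C^1$ by Lemma \ref{auto}. Lemma \ref{basic} gives
\begin{equation}\label{twtrace}
\tau(whya)=\tau(wh\s(a)y),\qquad y\in\B,\ a\in\A.
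\end{equation}
Since $[P,\cdot]$ is a derivation, it follows that $b\psi_w=0$. Also $\psi_w(1,a)=0$, because $P$ commutes with $h$. The equation $b\psi_w(1,a_0,a_1)=0$ now says that $\psi_w$ is cyclic.

The operator $\int_{-L}^L\theta_s(P)\,ds$ is a function of $\D$ which equals $\D+L$ on the range of $e_L$. Hence, for $a\in\cm_r$ and $L>R+r$,
$$\int_{-L}^L\theta_s([P,a])\,ds\ e_R=[\D,a]e_R.$$
Thus $T([P,a])=\delta(a)$, and $\psi_1(a_0,a_1)=\varphi(T(a_0[P,a_1]))=\varphi(a_0\delta(a_1))$.

Finally put $q=1_{[0,s)}(\D)$, so that $\theta_{-s}(P)=P-q$. The weight $\tau(h\,\cdot)$ is $\theta$-invariant, so
$$(\psi_{\theta_sw}-\psi_w)(a_0,a_1)=-\tau(wha_0[q,a_1])=\tau(wh(a_0a_1-\s(a_1)a_0)q),$$
where the last step uses (\ref{twtrace}).
\end{proof}

We must show that these are all the cocycles, and decide which of them are coboundaries. To do this we move arbitrary cochains from $\A$ to $\B$, where the twist is implemented by $h$ and can be removed.

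\section{Cochains on the core}

\subsection{Balanced cochains}

\begin{defn}
An $(n+1)$-linear form $F$ on $\B$, or on $\cn_R$, is {\bf balanced} if for every bounded Borel function $d$ of $\D$,
\begin{gather*}
F(\dots,y_jd,y_{j+1},\dots)=F(\dots,y_j,dy_{j+1},\dots),\\
F(y_0,\dots,y_nd)=F(dy_0,\dots,y_n).
\end{gather*}
Let $E^n$ be the space of balanced forms on $\B$ which are admissible on every $\cn_R$.
\end{defn}

These spaces form a complex under the ordinary, untwisted, Hochschild coboundary, which we also write as $b$. The real line acts on this complex by
$$(U_sF)(y_0,\dots,y_n)=e^{-s}F(\theta_{-s}y_0,\dots,\theta_{-s}y_n).$$
The normalisation is chosen so that $U_s\tau_w=\tau_{\theta_sw}$.

A balanced cochain can be evaluated when only its first argument is in $\B$. Let $y_0\in\cn_{R_0}$, and let $x_1,\dots,x_n\in\cn$ be multipliers of $\B$. Choose $R_0\leq R_1\leq\dots\leq R_n$ with $e_{R_{j-1}}x_j\in\cn_{R_j}$, and put
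\begin{equation}\label{ext}
F(y_0,x_1,\dots,x_n)=F(y_0,e_{R_0}x_1,\dots,e_{R_{n-1}}x_n).
\end{equation}
Moving the projections $e_{R_j}$ from left to right shows that this equals $F(y_0,ex_1e,\dots,ex_ne)$ whenever $e$ is the spectral projection of $\D$ for a large enough bounded interval. So (\ref{ext}) does not depend on the choices, it is balanced, and the formulae for $bF$ and $U_sF$ remain valid for it.

\begin{prop}\label{descent}
If $F\in E^n$ is $U$-invariant, there is a unique $f\in C^n$ with
\begin{equation}\label{Ff}
F(hy,a_1,\dots,a_n)=f(Ty,a_1,\dots,a_n),\qquad y\in\B,\ a_j\in\A.
\end{equation}
The map $F\mapsto f$ is an isomorphism from the $U$-invariant subcomplex of $E$ onto $C$.
\end{prop}

\begin{proof}
{\bf Step 1: the map.} Fix $g\in C_c^\infty(\R)$ with $\int g=1$. Since $T(a_0g(\D))=a_0$, we have to define
$$f(a_0,\dots,a_n)=F(ha_0g(\D),a_1,\dots,a_n).$$
By (\ref{ext}) this is admissible on each $\cm_r$. It is $\s_t$-invariant because $F$ is balanced with respect to $\lambda_t$.

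The functional $\ell(y)=F(hy,a_1,\dots,a_n)$ is normal on each $\cn_R$, and it is $\theta$-invariant because $F$ is $U$-invariant. Therefore
$$\ell(y)=\int\ell\big(y\,\theta_s(g(\D))\big)ds=\int\ell\big(\theta_{-s}(y)\,g(\D)\big)ds=\ell\big(T(y)g(\D)\big),$$
the integrands having compact support. This is (\ref{Ff}). It follows from (\ref{Ff}) and Lemma \ref{basic} that $bF$ is sent to $bf$. The twist appears in the last term, through $a_{n+1}hy=h\s(a_{n+1})y$.

{\bf Step 2: injectivity.} Suppose $f=0$. Moving the unitaries to the right gives
$$F(y,a_1\lambda_{t_1},\dots,a_n\lambda_{t_n})=F(\lambda_{t_1+\dots+t_n}y,a_1,\s_{t_1}(a_2),\dots,\s_{t_1+\dots+t_{n-1}}(a_n))=0.$$
By separate normality we may replace each $\lambda_{t_j}$ by any bounded function of $\D$, in particular by $\lambda_{t_j}e_R$. The elements $e_Ra\lambda_te_R$ span a $\s$-weakly dense subspace of $\cn_R$, so $F=0$.

{\bf Step 3: a formula for the inverse.} Now let $f\in C^n$ be given. For $y\in\cn_R$ define the kernel
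$$k_y(u,v)=T(e^{iu\D}ye^{-iv\D})\in\cm_{2R}.$$
It is entire in $(u,v)$, with norm at most $2R\|y\|e^{R(|{\rm Im}\,u|+|{\rm Im}\,v|)}$. For real arguments,
\begin{equation}\label{kernel}
\begin{aligned}
k_y(u+t,v+t)&=\s_{-t}(k_y(u,v)),&\quad k_{\theta_sy}(u,v)&=e^{is(v-u)}k_y(u,v),\\
k_{y\lambda_t}(u,v)&=k_y(u,v+t),& k_{\lambda_ty}(u,v)&=k_y(u-t,v).
\end{aligned}
\end{equation}

Let $\B^\infty$ be the $*$-algebra of those $y\in\B$ for which $s\mapsto\theta_sy$ is smooth in norm. It is stable under $\theta$ and under multiplication by $\lambda_t$. Smoothing the elements of $\cn_{R'}$, $R'<R$, shows that $\B^\infty\cap\cn_R$ is $\s$-weakly dense in $\cn_R$. For $y\in\B^\infty$, differentiating the second identity in (\ref{kernel}) shows that $\|k_y(u,v)\|$ decays faster than any power of $|u-v|$. So for $y_j\in\B^\infty$ we may define
\begin{equation}\label{dual}
\tF(y_0,\dots,y_n)=\frac1{(2\pi)^n}\int_{\R^n}f\big(k_{y_0}(0,u_1),k_{y_1}(u_1,u_2),\dots,k_{y_n}(u_n,0)\big)\,du.
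\end{equation}
For $n=0$ this means $f(Ty_0)$.

The form $\tF$ is $\theta$-invariant, since the phases in (\ref{kernel}) cancel. Translating one variable moves $\lambda_t$ between adjacent arguments. Translating all the variables and using the invariance of $f$ gives $\tF(\lambda_ty_0,\dots,y_n)=\tF(y_0,\dots,y_n\lambda_t)$.

{\bf Step 4: the estimate.} We claim that on $\B^\infty\cap\cn_R$,
\begin{equation}\label{est}
\|\tF\|_{tr}\leq2R\,\|f|_{\cm_{2R}}\|_{tr}.
\end{equation}
The integrand in (\ref{dual}) decreases rapidly on $\R^n$ and has exponential type at most $2R$ in each variable. By the Paley--Wiener theorem its Fourier transform, which is continuous, vanishes outside the open cube $(-2R,2R)^n$. By Poisson summation, the integral is therefore {\bf equal} to its Riemann sum of mesh $\epsilon=\pi/R$. Writing $Y^j_{kl}=(2R)^{-1}k_{y_j}(\epsilon k,\epsilon l)$, we obtain
$$\tF(y_0,\dots,y_n)=2R\sum_{k_1,\dots,k_n\in\Z}f(Y^0_{0k_1},Y^1_{k_1k_2},\dots,Y^n_{k_n0}).$$
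This series converges absolutely. Also $f(Y^0_{k_0k_1},\dots,Y^n_{k_nk_0})$ is unchanged when one integer is added to all the indices, by (\ref{kernel}) and the invariance of $f$. Hence, if $Y^j(K)$ denotes the matrix $(Y^j_{kl})_{1\leq k,l\leq K}$,
$$\tF(y_0,\dots,y_n)=2R\lim_{K\to\infty}f_K(Y^0(K),\dots,Y^n(K)).$$
The map $y_j\mapsto Y^j(K)$ is completely positive on $\cn_R$ because $T$ is. It is unital because
$$k_{e_R}(\epsilon k,\epsilon l)=\int_{-R}^Re^{i\epsilon(k-l)x}dx=2R\,\delta_{kl}.$$
So $\|Y^j(K)\|\leq\|y_j\|$, which bounds $\|\tF\|$ by the right side of (\ref{est}). The same argument applies to $m\times m$ matrices, with $f_m$ in place of $f$, since $(f_m)_K=f_{mK}$. This proves (\ref{est}).

{\bf Step 5: normality.} Fix all arguments in (\ref{dual}) except $y_j$. The integrand is a normal functional of $y_j\in\cn_R$ which depends norm continuously on $u$. Its norm is integrable, thanks to the decay of the other $n$ kernels. So $\tF$ is separately $\s$-weakly continuous on $\B^\infty\cap\cn_R$. By (\ref{est}) and Kaplansky's density theorem, the same holds for its extension to the norm closure.

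Theorem \ref{quote}(4) now extends $\tF$ to an admissible form on $\cn_R$. By uniqueness these extensions fit together to give a $\theta$-invariant form on $\B$. It is balanced with respect to the $\lambda_t$, and hence, by normality, balanced. Put
$$F(y_0,\dots,y_n)=\tF(h^{-1}y_0,y_1,\dots,y_n).$$
Then $F\in E^n$ is $U$-invariant.

{\bf Step 6: $F$ is sent to $f$.} Let $y=a_0g(\D)$, and let $\chi\in C_c^\infty(\R)$ equal $1$ on a large symmetric interval. By (\ref{ext}),
$$F(hy,a_1,\dots,a_n)=\tF(y,a_1\chi(\D),\dots,a_n\chi(\D)).$$
All the arguments on the right lie in $\B^\infty$. The kernel of $a\chi(\D)$ is $2\pi\s_{-u}(a)\check\chi(u-v)$, where $\check\chi(t)=\frac1{2\pi}\int\chi(x)e^{itx}dx$. So the right side equals
$$\int f\big(k_y(0,u_1),\s_{-u_1}(a_1),\dots,\s_{-u_n}(a_n)\big)\,\check\chi(u_1-u_2)\cdots\check\chi(u_{n-1}-u_n)\check\chi(u_n)\,du.$$
The first factor is bounded, and its exponential type does not depend on $\chi$. When the interval is large enough, integration against $\check\chi$ acts on such functions as the delta function. Integrating over $u_1,\dots,u_n$ in turn gives $f(Ty,a_1,\dots,a_n)=f(a_0,\dots,a_n)$.
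\end{proof}

\subsection{An exact sequence}

For $F\in E^n$, the function $s\mapsto(U_sF)(y_0,\dots,y_n)$ is locally bounded. It is Borel, being the restriction to the diagonal of a separately continuous function on $\R^{n+1}$. So for a bounded Borel function $\kappa$ of compact support we may define $U(\kappa)F=\int\kappa(s)U_sF\,ds$ pointwise. This lies in $E^n$. Indeed normality follows from dominated convergence, because the unit ball of $\cn_R$ is $\s$-weakly metrisable.

Let $E^n_1$ be the space of $F\in E^n$ for which there is $F'\in E^n$ with
$$U_sF-F=\int_0^sU_tF'\,dt\qquad\mbox{for all }s.$$
Differentiating on $\B^\infty$ shows that $F'$ is unique, and we write $F'=\p F$. Then $E_1$ is a subcomplex of $E$, and $\p$ commutes with $b$.

\begin{lemma}\label{ses}
The sequence of complexes $0\to C\to E_1\stackrel{\p}{\to}E\to0$ is exact.
\end{lemma}

\begin{proof}
The kernel of $\p$ is the $U$-invariant subcomplex, which is $C$ by Proposition \ref{descent}. Given $F\in E^n$, put
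$$F_+(y_0,\dots,y_n)=F(Py_0,y_1,\dots,y_n),\qquad F_-=F-F_+.$$
Both lie in $E^n$. Since $\theta_{-s}(e_R)=1_{[s-R,s+R]}(\D)$, the cochain $U_sF_+$ vanishes on $\cn_R$ for $s<-R$, and $U_sF_-$ vanishes there for $s>R$. Hence
\begin{equation}\label{prim}
G=\int_{-\infty}^0U_sF_+\,ds-\int_0^\infty U_sF_-\,ds
\end{equation}
defines an element of $E^n$. It satisfies $U_tG-G=\int_0^tU_sF\,ds$, so $\p G=F$.
\end{proof}

\subsection{The cohomology of the core}

We first work on one corner $\cn_R$.

\begin{lemma}\label{local}
Suppose that $n=1$, or that $n\geq1$ and $\cm$ is injective. Then every balanced admissible $n$-cocycle $F$ on $\cn_R$ is $bG$ for a balanced admissible $G$.
\end{lemma}

\begin{proof}
Normal parts of balanced forms are balanced. So it suffices to find a balanced $G$ with $bG=F$ and $\|G\|_{tr}<\infty$.

If $n=1$, then $y\mapsto F(\cdot,y)$ is a derivation into $\cn_R^*$. By Theorem \ref{quote}(2), $F=bG$ for a bounded functional $G$. It is balanced because $G(yd-dy)=F(y,de_R)=F(yd,e_R)=0$.

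If $\cm$ is injective, so are $\cn$ and $\cn_R$. With the mean of Theorem \ref{quote}(3), put
$$G(y_0,\dots,y_{n-1})=\int F(y_0v^*,v,y_1,\dots,y_{n-1})\,dm(v).$$
Then $\|G\|_{tr}\leq\|F\|_{tr}$, and for $x\in\cn_R$,
\begin{equation}\label{mean}
G(y_0x,y_1,\dots,y_{n-1})=\int F(y_0v^*,vx,y_1,\dots,y_{n-1})\,dm(v).
\end{equation}
Taking $x=de_R$ shows that $G$ is balanced. Now apply $m$ to the equation $(bF)(y_0v^*,v,y_1,\dots,y_n)=0$. The first term gives $F(y_0,\dots,y_n)$. The second gives $-G(y_0y_1,y_2,\dots,y_n)$ by (\ref{mean}), and the others give the remaining terms of $-bG$. Hence $F=bG$.
\end{proof}

\begin{prop}\label{vanish}
The map $w\mapsto\tau_w$ identifies $\W$ with $H^0(E)$ and $\W_1$ with $H^0(E_1)$, compatibly with $\p$. Under the hypothesis of Lemma \ref{local}, $H^n(E)=H^n(E_1)=0$.
\end{prop}

\begin{proof}
A $0$-cocycle is a trace on $\B$ which is normal on each $\cn_R$. The centre of $\cn_R$ is $\cz e_R$. So on $\cn_R$ the trace is $\tau(w_R\,\cdot)$, for a unique function $w_R$ on the central support of $e_R$ with $\|w_R\|_R<\infty$. These supports increase to $X$, and the $w_R$ fit together to give $w\in\W$. The claim about $E_1$ follows from $U_s\tau_w=\tau_{\theta_sw}$.

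Let $F\in E^n$ be a cocycle. For $R=1,2,\dots$ choose a primitive $G_R$ on $\cn_R$ by Lemma \ref{local}. We adjust these inductively.

If $n=1$, the difference $G_{R+1}-G_R$ is a normal trace on $\cn_R$. It can be approximated in norm there by traces $\tau_z$ with $z\in\cz$. Subtracting such a trace from $G_{R+1}$, we arrange that the difference has norm at most $2^{-R}$. The $G_R$ then converge on every corner to a primitive of $F$ in $E^0$.

If $n\geq2$, Lemma \ref{local} gives $G_{R+1}-G_R=bK$ on $\cn_R$. Extend $K$ to $\cn_{R+1}$ by compressing each argument with $e_R$. The extension is balanced and admissible. Subtracting its coboundary from $G_{R+1}$, we arrange that $G_{R+1}$ extends $G_R$. In both cases $H^n(E)=0$.

Finally let $F\in E^n_1$ be a cocycle. Write $F=bG$ and $\p F=bK$ with $G,K\in E^{n-1}$. Put $\kappa_0=1_{[0,1]}$ and $\kappa_1(t)=(1-t)\kappa_0(t)$. Both $U(\kappa_0)$ and $U(\kappa_1)$ map $E$ into $E_1$, with
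$$\p\, U(\kappa_0)=U_1-{\rm id},\qquad\p\, U(\kappa_1)=U(\kappa_0)-{\rm id}.$$
Integrating the definition of $\p F$ over $s\in[0,1]$ gives $U(\kappa_0)F-F=U(\kappa_1)\p F$. Hence $F=b\big(U(\kappa_0)G-U(\kappa_1)K\big)$ is a coboundary in $E_1$.
\end{proof}

\section{The cohomology of a KMS state and an index theorem}

\subsection{The computation}

\begin{thm}\label{main}
Let $\cm$ be a von Neumann algebra with separable predual, and let $\varphi$ be a faithful normal state on $\cm$.
\begin{enumerate}
\item The maps $w\mapsto\varphi(w\,\cdot)$ and $w\mapsto\psi_w$ induce isomorphisms
$$H^0(\theta)\cong HC^0_\s(\A)=HH^0_\s(\A),\qquad H^1(\theta)\cong HC^1_\s(\A)\cong HH^1_\s(\A).$$
\item If $\cm$ is injective, then $HH^n_\s(\A)=0$ for $n\geq2$. For all $k\geq0$ the periodicity operator $S^k$ gives isomorphisms
$$H^0(\theta)\cong HC^{2k}_\s(\A),\qquad H^1(\theta)\cong HC^{2k+1}_\s(\A).$$
\end{enumerate}
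\end{thm}

\begin{proof}
By Proposition \ref{vanish}, the long exact sequence of Lemma \ref{ses} begins
$$0\to HH^0_\s(\A)\to\W_1\stackrel{\p}{\to}\W\to HH^1_\s(\A)\to0.$$
An invariant $w$ is affiliated to the centre of $\cm$, and (\ref{Ff}) sends $\tau_w$ to $\varphi(w\,\cdot)$.

We compute the connecting map. For $F=\tau_w$, the cochain (\ref{prim}) is
$$G(y)=\int_{-\infty}^0\tau(\theta_s(wP)y)\,ds-\int_0^\infty\tau(\theta_s(wQ)y)\,ds.$$
Let $y=ha_0g(\D)$ with $g\in C_c^\infty(\R)$ and $\int g=1$. Since $[a_1,\theta_sQ]=-[a_1,\theta_sP]$,
\begin{align*}
(bG)(y,a_1)&=\int_\R\tau\big(\theta_s(w)\,y\,[a_1,\theta_sP]\big)\,ds\\
&=\int_\R\tau\big(wha_0\,g(\D-s)\,[a_1,P]\big)\,ds=-\psi_w(a_0,a_1).
\end{align*}
So the connecting map is $w\mapsto-[\psi_w]$, and $w\mapsto[\psi_w]$ identifies $H^1(\theta)$ with $HH^1_\s(\A)$. The map $HC^1_\s\to HH^1_\s$ is injective by (\ref{sbi}), and it is onto because every $\psi_w$ is cyclic. This proves (1).

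Let $\cm$ be injective and $n\geq2$. In the long exact sequence, $HH^n_\s(\A)$ lies between $H^{n-1}(E)$ and $H^n(E_1)$, which both vanish. The map $HH^1_\s\to HC^0_\s$ in (\ref{sbi}) is zero by (1). Therefore $S:HC^j_\s\to HC^{j+2}_\s$ is an isomorphism for all $j\geq0$.
\end{proof}

\begin{cor}\label{types}
Let $\cm$ be a factor and $\varphi$ any faithful normal state. Then $HC^0_\s(\A)=\C\varphi$, and $HC^1_\s(\A)$ is
\begin{enumerate}
\item one dimensional, spanned by $[\psi_1]$, if $\cm$ is of type {\rm III}$_\lambda$ with $0<\lambda\leq1$;
\item infinite dimensional if $\cm$ is of type {\rm III}$_0$;
\item zero or infinite dimensional if $\cm$ is semifinite.
\end{enumerate}
\end{cor}

\begin{proof}
The flow is ergodic, so $\ker\p=\C$. In type III$_1$ the space $X$ is a point, and $H^1(\theta)=\C$.

In type III$_\lambda$, $0<\lambda<1$, the flow is translation on a circle of length $L=-\log\lambda$. For a bounded interval $I$ put $\mu_I(z)=\tau(zh1_I(\D))$. Then $\mu_I\circ\theta_s=\mu_{I+s}$, and in particular $\mu_{I+L}=\mu_I$. So $\mu_{[s,s+L]}$ does not depend on $s$, and it is arc length. Thus $\W=L^1(X)$, and integration identifies $H^1(\theta)$ with $\C$.

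For the remaining cases, suppose that $H^1(\theta)$ is finite dimensional. The space $\W_1$ is Fr\'echet in the graph topology. By the open mapping theorem, $\p$ has closed range and is open onto its range.

If $\cm$ is semifinite, the flow is translation on $\R$. A continuous functional on $\W$ which kills the range of $\p$ restricts to an invariant normal functional on $\cz$, and so is zero. Hence $H^1(\theta)=0$.

If $\cm$ is of type III$_0$, the flow is built under a function bounded away from zero, over a conservative ergodic transformation of a nonatomic space $Y$ \cite[XII.3]{Ta}. Choose sets $Y_k\subset Y$ of positive measure decreasing to the empty set. Let $\xi_k(x)$ be the most recent visit to $Y_k$ on the orbit of $x$. The image under $\xi_k$ of the finite measure $\mu=\tau(\cdot\,e_1)$ is nonatomic. So there is a union of fibres of $\xi_k$ with measure $\mu(X)/2$. Let $\chi_k$ be its indicator function.

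For almost every $x$, the orbit segment with times in $[-1,1]$ misses $Y_k$ when $k$ is large, and then $\chi_k$ is constant on it. Hence $z_k=\int_0^1\theta_s\chi_k\,ds$ satisfies
$$z_k-\chi_k\to0,\qquad\p z_k=\theta_1\chi_k-\chi_k\to0$$
boundedly almost everywhere, and so in $\W$. As $\p$ is open onto its range, there are constants $c_k$ with $z_k-c_k\to0$. This is impossible, since $\|\chi_k-c\|_1\geq\mu(X)/2$ for every constant $c$.
\end{proof}

\subsection{The index theorem}

A {\bf twisted cycle} is a finite sum $c=\sum_ja_j\otimes a'_j$, with entire entries, such that
$$\sum_j\big(a_ja'_j-\s(a'_j)a_j\big)=0.$$
We allow entries outside $\A$, and so we need the following extension.

\begin{lemma}\label{entire}
For $z\in\cz$ the form $\psi_z$ extends to all entire elements, in such a way that $z\mapsto\psi_z(a_0,a_1)$ is normal, $\psi_1(a_0,a_1)=\varphi(a_0\delta(a_1))$, and {\rm(\ref{transgress})} holds.
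\end{lemma}

\begin{proof}
For $a_0,a_1\in\A$, Lemma \ref{basic} gives
$$\psi_z(a_0,a_1)=\tau\big(z\,\s^{-1}(a_0)(hP)a_1Q\big)-\tau\big(z\,a_0Qa_1(hP)\big).$$
Here $\|hP\|\leq1$ and $\tau(Q)=1$. So the right side makes sense for entire elements, is normal in $z$, and is bounded by $\|z\|(\|\s^{-1}(a_0)\|+\|a_0\|)\|a_1\|$. Convolution with the Fej\'er kernel approximates an entire $a$ by elements of $\A$, with norm convergence of $a$, $\s^{\pm1}(a)$ and $\delta(a)$. Since $f_{z,s}$ is a bounded functional on $\cm$, both identities pass to the limit.
\end{proof}

\begin{thm}\label{index}
Let $c=\sum_ja_j\otimes a'_j$ be a twisted cycle. Then
$$\nu_c(z)=\sum_j\psi_z(a_j,a'_j),\qquad z\in\cz,$$
defines a finite, absolutely continuous, complex measure on $X$ which is invariant under the flow of weights. Its total mass is
$$\nu_c(X)=\sum_j\varphi(a_j[\D,a'_j]).$$
If the entries of $c$ lie in $\A$, and $f\in C^1$ is any cocycle, then
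$$\sum_jf(a_j,a'_j)=\int_Xw\,d\nu_c,$$
where $w\in\W$ represents the class of $f$ in $H^1(\theta)$.
\end{thm}

\begin{proof}
Normality and the formula for the mass are in Lemma \ref{entire}. Coboundaries vanish on $c$, so (\ref{transgress}) gives invariance. By Theorem \ref{main}, $f-\psi_w$ is a coboundary. Hence $f$ takes the value $\tau(wy)$ on $c$, where $y=\sum_jha_j[P,a_j']\in\B$. This is $\int w\,d\nu_c$, because $\nu_c=\tau(\cdot\,y)$.
\end{proof}

\subsection{Modular unitaries and the Cuntz algebras}

As in \cite{CPR}, a unitary $u\in M_k(\A)$ is {\bf modular} if $u\s(u^*)$ and $u^*\s(u)$ have entries in the centraliser $\cm_\varphi$.

\begin{cor}\label{modular}
Suppose that $\cm_\varphi$ is a factor and that $u\in M_k(\A)$ is modular. Then $\nu_u(z)=\sum_{i,j}\psi_z(u_{ij},u_{ij}^*)$ is the index of a twisted cycle. It is thus an invariant measure on the flow of weights, of mass $(\varphi\otimes\Tr)(u[\D,u^*])$.
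\end{cor}

\begin{proof}
The element $x=\sum_{i,j}(u_{ij}u_{ij}^*-\s(u_{ij}^*)u_{ij})$ lies in $\cm_\varphi$, since $\s(u^*)u$ is the inverse of $u^*\s(u)$. The KMS condition gives $\varphi(x)=0$. An element of trace zero in a finite factor is a finite sum of commutators \cite{FH}, say $x=\sum_l[x_l,y_l]$. Then
$$\sum_{i,j}u_{ij}\otimes u_{ij}^*-\sum_lx_l\otimes y_l$$
is a twisted cycle. The added terms do not contribute to its index, because $[P,y_l]=0$.
\end{proof}

\noindent{\bf Example}. Let $\cm$ be the weak closure of $O_n$ in the representation given by its KMS state. This is the injective factor of type III$_{1/n}$, the centraliser is a factor, and $\s_t(S_j)=n^{-it}S_j$. The monomials $S_\alpha S_\beta^*$ lie in $\A$, and $X$ is a circle of length $\log n$. By Theorem \ref{main} each $HC^j_\s(\A)$ is one dimensional, spanned by $S^k\varphi$ or $S^k\psi_1$.

Our $[\D,\cdot]$ is $\log n$ times the derivation used in \cite{CPR}. So for the modular unitaries of \cite[Theorem 5.5]{CPR}, with the spectral flow $sf(u)$ computed there,
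$$\nu_u=sf(u)\cdot(\mbox{arc length on }X).$$
In other words, $sf(u)$ is the class of the cycle $\nu_u$ in $H_1(X;\R)=\R$.

\section{Concluding Remarks}

\subsection{Entropy}

In \cite{CPR} the number $\psi_1(u,u^*)$ was identified with a relative entropy in the sense of Araki. The cohomology class of $\psi_1$ decides whether there is an absolute entropy behind it.

\begin{prop}\label{entropy}
The class of $\psi_1$ in $HC^1_\s(\A)$ is zero if and only if $\cm$ has a faithful normal semifinite trace $\Tr$ for which the density $\rho$ of $\varphi$ satisfies $\Tr(\rho|\log\rho|)<\infty$.
\end{prop}

\begin{proof}
By Theorem \ref{main}, the class is zero exactly when some $w\in\W$ satisfies $\theta_sw=w+s$ for all $s$. We may take $w$ real.

Given a real measurable $w$ with $\theta_sw=w+s$, the self-adjoint operator $K=\D-w$ is $\theta$-invariant. So it is affiliated to $\cm$, and $e^{-itK}$ implements $\s_t$. Hence $\varphi$ has density $\rho=e^{-K}$ with respect to a trace \cite[VIII.3]{Ta}. Conversely, given a trace, put $K=-\log\rho$. Then $\lambda_te^{itK}$ is a unitary group in $\cz$, so $w=\D-K$ is a measurable function on $X$ with $\theta_sw=w+s$.

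In this situation
$$\tau(|w|he_R)=\varphi\big(T(|\D-K|e_R)\big)=\int_{-R}^R\varphi(|x-K|)\,dx.$$
So $w\in\W$ if and only if $\varphi(|K|)=\Tr(\rho|\log\rho|)$ is finite.
\end{proof}

\subsection{Manifold structures}

Following \cite[Section 6.2]{CPR}, call a faithful normal state {\bf orientable} if it has a twisted cycle with $\sum_ja_j[\D,a'_j]=1$.

\begin{thm}\label{manifold}
For a factor $\cm$ with separable predual, the following are equivalent.
\begin{enumerate}
\item Some faithful normal state on $\cm$ is orientable.
\item For some faithful normal state, $\psi_1$ is non-zero on a twisted cycle.
\item The flow of weights has an invariant normal state.
\item For each $n\geq2$ there are a faithful normal state on $\cm$ and isometries $S_1,\dots,S_n\in\cm$ with $\sum_jS_jS_j^*=1$ and $\s_t(S_j)=n^{-it}S_j$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). If (2) holds, the measure $\nu_c$ of Theorem \ref{index} is non-zero. Normalising $|\nu_c|$ gives (3).

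Assume (3). Then $\cm$ is of type III. Haagerup and Musat \cite[Section 3]{HM} proved that a type III factor satisfying (3) contains every Powers factor as the range of a normal conditional expectation $\Phi$. Cutting down by the support of $\Phi$ does not change $\cm$ up to isomorphism, so we may take $\Phi$ faithful. Identify the Powers factor of type III$_{1/n}$ with the weak closure of $O_n$, and compose its KMS state with $\Phi$. The modular group of this state extends that of $O_n$, which gives (4).

If (4) holds, then $\s(S_j)=nS_j$ and $[\D,S_j]=(\log n)S_j$. So $(n\log n)^{-1}\sum_jS_j^*\otimes S_j$, the cycle of \cite{CPR} rescaled, is an orientation.
\end{proof}

Orientability thus forces type III. It holds for some state on every factor of type III$_\lambda$, $0<\lambda\leq1$, and it divides the factors of type III$_0$ into two classes. Injective type III factors are classified by their flows of weights \cite[XVIII]{Ta}. So the orientable ones correspond exactly to the ergodic probability preserving flows, with $O_n$ giving the circle of length $\log n$. We note that condition (3) also characterises the factors which have an embezzling state \cite{LSWW}.

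\subsection{Outlook}

Two questions are left open here. Injectivity was used only in Lemma \ref{local}, a statement about untwisted cochains on finite von Neumann algebras. Theorem \ref{main}(2) holds whenever that lemma does, but we have not proved it in general. Also, Theorem \ref{manifold} produces one orientable state. On a factor of type III$_\lambda$, $0<\lambda\leq1$, the class of $\psi_1$ is non-zero for every faithful normal state, and we do not know whether a finite cycle always detects it.

\end{document}
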